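\documentclass[3p,preprint]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newproof{proof}{Proof}

\newcommand{\NFA}{\mathsf{NFA}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\NTM}{\mathsf{NTM}}
\newcommand{\LFam}{{\cal L}}
\newcommand{\MFam}{{\cal M}}
\newcommand{\sch}{\mathrm{sch}}

\begin{document}
\begin{frontmatter}

\title{On the Regularity of Store Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The store language of a machine consists of the configurations (state and store contents) that occur in its accepting computations. It is known to be regular for pushdown, stack, and finite-flip pushdown automata, and for finite-crossing Turing machines. Here a necessary and sufficient condition is obtained. It applies to machines with any number of double-ended queues, which can represent any combination of pushdowns, queues, and Turing tapes. A model defined by restricting the order of store operations has only regular store languages if and only if each of its machines has bounded \emph{width}, a parameter defined by minimum cuts in computations. The finite automata constructed have singly exponential size in the width, which is optimal. For one Turing tape, there is a dichotomy: a restriction on trajectories gives either only regular store languages or, up to homomorphism and intersection with a regular language, all recursively enumerable languages. The results are applied to reversal-bounded counters and to right quotients. Finally, $\log\log n$ is shown to be the exact threshold on width for non-regular store languages.
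\end{abstract}

\begin{keyword}
Store Languages \sep Turing Machines \sep Storage Structures \sep Minimum Cuts \sep Right Quotient
\end{keyword}
\end{frontmatter}

\section{Introduction}

Writing down the state of a one-way machine $M$, and then the contents of its stores, gives a word called a store configuration. The words of this kind that occur in accepting computations form the store language $S(M)$. For a pushdown automaton this language is regular \cite{Greibach}, even though the accepted language need not be.

Ibarra and McQuillan \cite{IM18} studied this phenomenon systematically. They proved regularity for nondeterministic Turing machines ($\NTM$s) with a one-way input and a reversal-bounded worktape, and for reversal-bounded queue automata and finite-flip pushdown automata. They also reproved it for stack automata \cite{BBK}, and used it to obtain closure of deterministic families under right quotient. The strongest earlier result for Turing machines that we know of is due to Friesen, Ibarra, Jir\'asek, and McQuillan \cite{FIJM}: it suffices that each boundary of the worktape be crossed a bounded number of times. These are all sufficient conditions, proved separately. The finite-crossing condition, for instance, does not cover a tape that is used as a pushdown.

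In this paper, an exact condition is found. Cut a store configuration into a prefix and a suffix. Colour the steps of the computation red and blue so that each stored symbol is pushed and popped in the same colour, the prefix is red, and the suffix is blue. The cost of the cut is the least possible number of colour changes, and the \emph{width} of the computation is the largest cost of a cut. The following are shown:
\begin{enumerate}
\item For machines with any number of double-ended queues (deques), a model has only regular store languages if and only if its machines have bounded width (Theorem~\ref{main} and Corollary~\ref{models}). Here a model may restrict the order of the operations in any way, but not the symbols stored.
\item For fixed store alphabets and tests, a machine with $s \ge 2$ states and width $k \ge 1$ has a store language accepted by an effectively constructible $\NFA$ with $s^{O(k)}$ states. This is optimal up to the constant in the exponent.
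\item If reversal-bounded counters are added to a machine of bounded width, then its store language is accepted using reversal-bounded counters alone. This extends results of \cite{IM18,IM19,FIJM}.
\item An $\NTM$ has a regular store language if, for some $k$, no $k$ adjacent cells are swept $k$ times without one of them being erased. No weaker restriction on trajectories suffices, and every other restriction yields all recursively enumerable languages (Theorem~\ref{tm}).
\end{enumerate}
All the regularity results listed above are special cases. As an application, the corresponding deterministic families are shown to be closed under right quotient with regular languages. Lastly, width $o(\log\log n)$ on inputs of length $n$ is shown to force regularity, while width $O(\log\log n)$ does not.

Several ideas are borrowed. The schemes of Section~\ref{sec:upper} generalize crossing sequences \cite{Hennie}. Viewing a computation as a graph that joins each push to its pop, and decomposing this graph, follows Madhusudan and Parlato \cite{MP} and especially the split-width of Cyriac, Gastin, and Narayan Kumar \cite{CGK}. Those methods give decidability, but bounded split-width does not give regular store languages: consider two pushdowns that are filled and then emptied in lockstep. The proof of Lemma~\ref{split} adapts the balanced separator technique of Robertson and Seymour \cite{RS}.

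\section{Notation}

Standard notions of automata theory, including generalized sequential machines (gsms), are used as in \cite{HU}. The empty word is $\epsilon$, and $[i,j]$ denotes an interval of integers. The right quotient of $L_1$ by $L_2$ is $L_1L_2^{-1}=\{x \mid xy\in L_1 \text{ for some } y\in L_2\}$.

An $\NCM$ is a one-way nondeterministic finite automaton with reversal-bounded counters. The family $\LFam(\NCM)$ of languages they accept is closed under gsm mappings, and an $\NCM$ can test a fixed system of linear equations and inequalities on its counter values \cite{Ibarra78}.

Two classical theorems are needed. By Parikh's theorem \cite{Parikh}, the set of letter-count vectors of a context-free language is effectively semilinear. By Menger's theorem \cite{Diestel}, if $A$ and $B$ are disjoint sets of vertices of a finite multigraph, then the largest number of edge-disjoint paths from $A$ to $B$ equals the least number of edges leaving a set that contains $A$ and is disjoint from $B$.

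\section{Store Languages of One-Way Machines}

A single type of store is used, from which the others can be built.

\begin{definition}
A \emph{deque machine} $M=(Q,\Sigma,\Gamma,\delta,Q_0,F)$ has a one-way input over $\Sigma$, states $Q$, initial states $Q_0$, final states $F$, and $m\ge1$ deques. Deque $i$ holds a word $X_i\in\Gamma_i^*$, where $\Gamma$ is the disjoint union of $\Gamma_1,\ldots,\Gamma_m$.

Each of the finitely many transitions in $\delta$ has a source state, a target state, an input in $\Sigma\cup\{\epsilon\}$, regular \emph{guards} $R_1,\ldots,R_m$, and one instruction. The instruction is to stay, to push a given letter at a given end of a given deque, or to pop a given letter from a given end of a given deque. The transition applies only if $X_i\in R_i$ for all $i$ and, for a pop, the letter is there. The machine is \emph{plain} if its guards depend only on emptiness and on the two end letters.

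An \emph{accepting computation} leads from an initial state to a final state, and starts and ends with all deques empty. The \emph{store language} $S(M)$ is the set of words $qX_1\cdots X_m$ describing configurations of accepting computations.
\end{definition}

Requiring empty deques is harmless, since the stores can be emptied at the end using new states. Throughout, $\eta$ is a homomorphism from $\Gamma^*$ to a finite monoid $N$ such that the \emph{value} $\eta(X_i)$ determines membership of $X_i$ in each guard, and $\eta^{-1}(\eta(u))=\{u\}$ whenever $|u|\le1$. Such an $\eta$ always exists, and $|N|=O(|\Gamma|^2)$ suffices for plain machines.

Consider an accepting computation with steps $1,\ldots,\ell$, where step $s$ leads from time $s-1$ to time $s$. Each push creates a \emph{cell}, which one later pop removes. A cell is identified with this pair of steps. An \emph{atom} is a cell or a single stay step, and a \emph{part} is a union of atoms. For a set $U$ of steps, let
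\[
\partial(U)=|\{t\in[1,\ell-1] \mid \text{exactly one of } t,\ t+1 \text{ is in } U\}|.
\]
Each atom $U$ has $\partial(U)\le4$. Since $\partial$ counts the edges of a cut,
\begin{equation}\label{sub}
\partial(U\cap V)+\partial(U\cup V)\le\partial(U)+\partial(V),\qquad
\partial(U\setminus V)\le\partial(U)+\partial(V).
\end{equation}

\begin{definition}
Let $c_1,\ldots,c_n$ be the cells alive at time $t$, in their order in the store configuration. A \emph{split} at time $t$ divides them into a prefix $c_1,\ldots,c_j$ and a suffix $c_{j+1},\ldots,c_n$. A part \emph{respects} the split if it contains every cell of the prefix and no cell of the suffix. The \emph{cost} of the split is the least $\partial(U)$ over such parts $U$.

The \emph{width} of the computation is the largest cost of a split at any time. A machine has width at most $k$ if all its accepting computations do. It has \emph{bounded width} if this holds for some $k$.
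\end{definition}

It is convenient to call the steps in a part red and the other steps blue. Then $\partial$ is the number of colour changes.

The \emph{shape} of a computation is its sequence of instructions with the letters deleted. Width depends only on the shape. A machine $M'$ \emph{follows} $M$ if each accepting computation of $M'$ has the shape of an accepting computation of $M$. The main result can now be stated.

\begin{theorem}\label{main}
For a deque machine $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has bounded width.
\item Every machine that follows $M$ has a regular store language.
\item $S(\widehat M)$ is regular, where $\widehat M$ is the machine constructed in Section~\ref{sec:lower}. This machine follows $M$, and is plain if $M$ is.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{models}
Let $D$ be any set of shapes. Let $\MFam$ consist of all deque machines (or all plain ones) whose accepting computations have shapes in $D$. Then all machines in $\MFam$ have regular store languages if and only if all of them have bounded width.
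\end{corollary}

\begin{example}\label{onedeque}
Suppose there is one deque, and that during the life of any cell the machine switches at most $k$ times between working at the left end and at the right end. Then the width is at most $k+4$.

To see this, let $c$ be the last cell of the prefix of a split, pushed at step $s$ and popped at step $s'$. Colour $s$ and $s'$ red. Between them, colour the operations at the left end red and those at the right end blue, and give each stay step the colour of its predecessor. Colour all steps before $s$ red if $c$ is pushed at the right end, and blue otherwise. Colour all steps after $s'$ red if $c$ is popped at the right end, and blue otherwise. A cell that coexists with $c$ is then red if it lies to the left of $c$, and blue if it lies to the right. Every other cell lies entirely before $s$ or entirely after $s'$. So the red steps form a part that respects the split.

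This covers pushdown automata, reversal-bounded queue automata, and finite-flip pushdown automata. For the last of these, the state records which end is the top, and the contents are read backwards when the top is on the left. It also covers new models. The total number of flips, or of queue reversals, can be unbounded as long as each cell survives only boundedly many.
\end{example}

Stack automata are covered by the guards. An excursion of the read head, from the top in state $p$ back to the top in state $p'$, is a computation of a two-way finite automaton on the stack. It can be replaced by two guarded stay steps through a new state $[p,p']$, and similarly if it ends in acceptance. The configurations with the head inside the stack are obtained from those in state $[p,p']$ by inserting a state and a head position through which such an excursion can pass. This is again a regular condition.

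\subsection{Machines of Bounded Width}\label{sec:upper}

First, two lemmas on the structure of a single computation are needed.

\begin{lemma}\label{chain}
In a computation of width at most $k$, let $c_1,\ldots,c_n$, $n\ge1$, be the cells alive at time $t$. There are parts $\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U_n=[1,\ell]$ such that $\partial(U_j)\le k$ and $U_j$ respects the split after $c_j$.
\end{lemma}
\begin{proof}
For $0<j<n$, let $U_j$ be minimal under inclusion among the parts that attain the cost of the split after $c_j$. For $0<j<n-1$, the part $U_j\cup U_{j+1}$ respects the split after $c_{j+1}$, so $\partial(U_j\cup U_{j+1})\ge\partial(U_{j+1})$. By (\ref{sub}), $\partial(U_j\cap U_{j+1})\le\partial(U_j)$. As $U_j\cap U_{j+1}$ respects the split after $c_j$, minimality gives $U_j\subseteq U_{j+1}$.
\qed\end{proof}

\begin{lemma}\label{split}
Let $K=8k+32$. In a computation of width at most $k$, every part $U$ with $\partial(U)\le K$ and at least two atoms is a disjoint union of two non-empty parts $U',U''$ with $\partial(U'),\partial(U'')\le K$.
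\end{lemma}
\begin{proof}
Let $W=\partial(U)$. If $W\le K-4$, remove one atom from $U$. So assume $W>8k+28$.

Give each step of $U$ a weight equal to its number of neighbouring steps outside $U$, and give all other steps weight $0$. Let $\mu(V)$ be the total weight of a set $V$. Each step weighs at most $2$, and the total weight is $W$. For every part $V$,
\[
\partial(U\cap V)\le\partial(V)+\mu(V),\qquad
\partial(U\setminus V)\le\partial(V)+W-\mu(V).
\]
It is therefore enough to find a part $V$ with
\begin{equation}\label{bal}
\partial(V)\le2k+5\le\mu(V)\le W-(2k+5),
\end{equation}
since then $U\cap V$ and $U\setminus V$ are non-empty and each has $\partial \le W$.

Choose $t$ with $|\mu([1,t])-W/2|\le1$. If no cell is alive at time $t$, then $V=[1,t]$ is a part satisfying (\ref{bal}). Otherwise take the chain of Lemma~\ref{chain} at time $t$. If some $U_j$ has $W/4\le\mu(U_j)\le3W/4$, let $V=U_j$.

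In the remaining case, some $U_j\setminus U_{j-1}$ has weight more than $W/2$. Remove the cell $c_j$ from it to obtain a part $P$ with $\partial(P)\le2k+4$ and $\mu(P)>W/2-4$. No cell of $P$ is alive at time $t$. Hence $P\cap[1,t]$ and $P\cap[t+1,\ell]$ are parts, each with $\partial\le2k+5$. The heavier one has weight more than $W/4-2$ and at most $W/2+1$, so it satisfies (\ref{bal}).
\qed\end{proof}

Next, the information exchanged between colours is summarized by a finite object. A \emph{block} is a pair consisting of a colour and the value of a non-empty word. A \emph{profile} consists of a state and, for each deque, a sequence of blocks in which neighbours have different colours. The \emph{$c$-core} of such a sequence is its segment from the first to the last block whose colour is not $c$. It is empty if there is no such block.

\begin{definition}
A \emph{scheme} is a sequence $(\pi_0,e_1,\pi_1,\ldots,e_r,\pi_r)$ of profiles $\pi_j$ and colours $e_j$, with one position $\pi_j$ marked, such that:
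\begin{itemize}
\item $\pi_0$ has an initial state, $\pi_r$ has a final state, and neither has any blocks;
\item each deque has the same $e_j$-core in $\pi_{j-1}$ as in $\pi_j$;
\item $e_j\ne e_{j+1}$ unless $\pi_j$ is marked.
\end{itemize}
The triple $(\pi_{j-1},e_j,\pi_j)$ is a \emph{phase} of colour $e_j$.
\end{definition}

Given $\pi_{j-1}$, a phase is determined by its colour, its new state, and at most two new outer blocks for each deque. Thus, with at most three colours, the number of schemes with at most $r$ phases is at most
\begin{equation}\label{count}
(r+1)^2\,|Q|\,\bigl(3|Q||N|^{2m}\bigr)^r.
\end{equation}

Take an accepting computation with a marked time, and colour it so that each colour class is a part. Record the state, and the colours and values of the maximal one-coloured segments of each deque, at the first time, the last time, the marked time, and each colour change. The result is a scheme, because steps of colour $c$ cannot disturb anything lying between cells of other colours. For a part $U$, let $\sch(U)$ be the scheme obtained by colouring $U$ red and the rest blue. It has at most $\partial(U)+2$ phases.

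Let $\sigma$ be a scheme with colours $1,2,3$, and let $B\subseteq\{1,2,3\}$. Its \emph{projection} $\sigma_B$ is obtained as follows. Rename the colours in $B$ red and the others blue. Merge neighbouring blocks of equal colour by multiplying their values. Then delete each unmarked profile that lies between two phases of equal colour.

The projection is a scheme. Indeed, during a phase of $\sigma$, all blocks whose new colour differs from that of the phase lie in the core, and so does everything between them. If $\sigma$ comes from a computation, then $\sigma_B=\sch(U)$, where $U$ is the set of steps with colours in $B$. The projections for $B=\{1\},\{2\},\{1,2\}$ are written $\sigma_1,\sigma_2,\sigma_{12}$.

\begin{definition}
A \emph{realization} of a red-blue scheme assigns a word of the recorded value to each red block of each profile, and a sequence of transitions to each red phase, such that:
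\begin{itemize}
\item across a blue phase, the red blocks keep their words, in order;
\item the sequence assigned to a red phase leads from its first profile to its second. Here each red block is read as its word, and each blue block is read as an \emph{opaque} symbol, which has the recorded value and cannot be popped.
\end{itemize}
The \emph{marked word} of the realization is the concatenation, in store order, of the words of the red blocks of the marked profile.
\end{definition}

The transition sequences determine all the words. A scheme with no blue phase has no blue blocks, so its realizations are accepting computations of $M$. Also, the steps of a part $U$ give a realization of $\sch(U)$.

\begin{lemma}\label{merge}
Let $\sigma$ be a scheme with colours $1,2,3$. Given realizations of $\sigma_1$ and $\sigma_2$, there is a realization of $\sigma_{12}$ that uses exactly the transitions of both, counted with multiplicity. The red words in its marked profile are obtained by concatenating theirs, in the order given by the marked profile of $\sigma$.
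\end{lemma}
\begin{proof}
First, words are assigned to the blocks of colour $1$ in $\sigma$. In a profile retained in $\sigma_1$, these are exactly the red blocks, and the given words are used. Any other profile lies inside a run of phases of colours $2$ and $3$. These phases leave the blocks of colour $1$ in their cores, so the words from the last retained profile can be used. With this assignment, the blocks of colour $1$ keep their words across every phase of another colour. Do the same for colour $2$, and read the blocks of colour $3$ as opaque symbols.

A phase of colour $1$ is a red phase of $\sigma_1$, and so has a sequence of transitions. The configuration just assigned to its first profile differs from that in the realization of $\sigma_1$ in only one way: each opaque symbol is replaced by a non-empty string of the same value. The sequence never pops an opaque symbol, and guards depend only on values. So the sequence can still be executed. It leaves these strings intact, and reaches the configuration assigned to the next profile. The same holds for phases of colour $2$.

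Phases of colour $3$ preserve all the assigned words. Concatenating the words of merged blocks, and the sequences of merged phases, gives the required realization.
\qed\end{proof}

Fix $k$, and let $K=8k+32$. Define a context-free grammar $G$ with terminal alphabet $\delta$. Its nonterminals are the red-blue schemes with at most $K+2$ phases. Its productions are:
\begin{itemize}
\item $\tau\to\alpha$, where $|\alpha|\le2$ and $\tau$ has a realization whose transitions are those of $\alpha$;
\item $\sigma_{12}\to\sigma_1\sigma_2$, for each three-coloured scheme $\sigma$ with at most $2K+2$ phases for which these three projections are nonterminals.
\end{itemize}
All productions can be found by enumeration. A nonterminal is \emph{productive} if it derives a terminal word.

\begin{lemma}\label{grammar}
\begin{enumerate}
\item If $\tau\Rightarrow^*\alpha\in\delta^*$, then $\tau$ has a realization whose transitions form a permutation of $\alpha$.
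\item If $U$ is a part of an accepting computation of width at most $k$ with a marked time, and $\partial(U)\le K$, then $\sch(U)$ derives a permutation of the transitions in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from Lemma~\ref{merge} by induction on the derivation.

For item 2, use induction on the number of atoms. If there is at most one, a production of the first kind applies. Otherwise, let $U=U'\cup U''$ as in Lemma~\ref{split}, and colour $U'$, $U''$, and the remaining steps by $1,2,3$. The resulting scheme has at most $2K+2$ phases, and gives the production $\sch(U)\to\sch(U')\,\sch(U'')$.
\qed\end{proof}

Now define an $\NFA$ $A$, in which each transition also carries a productive nonterminal as a label. Its states are a start state and the red-blue schemes with at most $k+2$ phases. The schemes with no blue phase are final. There are two kinds of transitions:
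\begin{itemize}
\item From the start state, on $q\in Q$, go to any productive state $\tau$ whose marked profile has state $q$ and no red block. The label is $\tau$.
\item On $b\in\Gamma$, go from state $\sigma_1$ to state $\sigma_{12}$, with label $\sigma_2$. Here $\sigma$ is any three-coloured scheme with at most $2k+2$ phases such that $\sigma_2$ is productive. Its marked profile, read across all the deques, must consist of blocks of colour $1$, then a single block $(2,\eta(b))$, then blocks of colour $3$.
\end{itemize}

\begin{lemma}\label{nfa}
Suppose $A$ accepts $x$ along a path with labels $\tau_0,\ldots,\tau_n$, and $\tau_j\Rightarrow^*\alpha_j\in\delta^*$ for each $j$. Then $x$ occurs in an accepting computation of $M$ whose transitions form a permutation of $\alpha_0\cdots\alpha_n$. Conversely, for each accepting computation of width at most $k$ and each store configuration $x$ in it, there are such a path and such words $\alpha_j$.
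\end{lemma}
\begin{proof}
Let $x=qb_1\cdots b_n$. By induction on $j$, the state reached after $qb_1\cdots b_j$ has a realization with marked state $q$, marked word $b_1\cdots b_j$, and the transitions of $\alpha_0\cdots\alpha_j$. This follows from Lemmas~\ref{merge} and~\ref{grammar}, since $b_j$ is the only word of value $\eta(b_j)$. A realization of a final state is an accepting computation, which proves the first claim.

For the converse, mark a time at which $x$ occurs. If $n=0$, the single transition to $\sch([1,\ell])$ accepts $x$. Otherwise take the chain of Lemma~\ref{chain}, and enter $\sch(U_0)$ on $q$. Colour $U_{j-1}$, $U_j\setminus U_{j-1}$, and the remaining steps by $1,2,3$. This gives a transition from $\sch(U_{j-1})$ to $\sch(U_j)$ on $b_j$. Its label derives a permutation of the transitions in $U_j\setminus U_{j-1}$, by Lemma~\ref{grammar} and because $\partial(U_j\setminus U_{j-1})\le2k\le K$.
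\qed\end{proof}

Together with (\ref{count}), this proves the following.

\begin{proposition}\label{upper}
If $M$ has width at most $k$, then $S(M)$ is accepted by an $\NFA$ with $(|Q||N|^m)^{O(k+1)}$ states. Given $M$, $\eta$, and $k$, it can be constructed in time polynomial in this bound and the size of $M$.
\end{proposition}

The bound $k$ has to be supplied. A machine that simulates a deterministic Turing machine on the blank tape, and accepts if it halts, has at most one accepting computation. It therefore has bounded width, yet emptiness of its store language is undecidable.

\begin{example}
The size bound is optimal up to the constant in the exponent. For large $P\ge k^2$, choose distinct primes $p_1,\ldots,p_k$ between $P/2$ and $P$, and let $\Pi$ be their product. A plain machine with $s=O(kP)$ states pushes $a^n$, $n\ge1$, and passes through a special state $q$. It then moves the word back and forth between two deques, checking in pass $i$ that $p_i$ divides $n$. Colouring each step by the position in the word that it handles shows that the width is $O(k)$.

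For $0\le i,j<\Pi$, the word $qa^ia^{\Pi-j}$ is in the store language exactly when $i=j$. So every $\NFA$ for the store language has at least $\Pi\ge(P/2)^k=s^{\Omega(k)}$ states.
\end{example}

\subsection{Machines of Unbounded Width}\label{sec:lower}

The machine $\widehat M$ simulates $M$ step for step, and guesses a flow through the computation. At each time $t$, its state holds a number $f_t\in\{-1,0,1\}$, which must be $0$ at the first and last times. The state also holds a flag, which shows whether the current time is before, at, or after a guessed marked time. Exactly one time is marked.

The \emph{excess} of a set of steps is the sum of $f_s-f_{s-1}$ over its steps $s$. The machine enforces the following:
\begin{itemize}
\item Each stay step has excess $0$.
\item When a cell is pushed at step $s$, it stores the letter of $M$, the number $f_s-f_{s-1}$, and a guess in $[-4,4]$ for the excess of the cell. The guess is verified when the cell is popped.
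\item Each cell that is not alive at the marked time has excess $0$. This is checked at its push or at its pop, using the flag.
\end{itemize}
The guards of $M$ are applied to the letters of $M$. Thus $\widehat M$ follows $M$, and is plain if $M$ is.

Let $R$ be the regular set of store configurations whose flag shows the marked time. Let $h$ be the homomorphism that erases states, and maps a letter with guessed excess $e$ to $\oplus^e$ if $e\ge0$ and to $\ominus^{-e}$ if $e<0$.

\begin{lemma}\label{flow}
\begin{enumerate}
\item If $x\in S(\widehat M)\cap R$, then $h(x)$ contains equally many $\oplus$ and $\ominus$.
\item If an accepting computation of $\widehat M$ passes through $x\in R$ with $h(x)=\oplus^n\ominus^n$, then its width is at least $n$.
\item If $M$ has an accepting computation of width $k$, then $\widehat M$ has one of the same shape that passes through some $x\in R$ with $h(x)=\oplus^k\ominus^k$.
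\end{enumerate}
\end{lemma}
\begin{proof}
The excesses of all atoms add up to $f_\ell-f_0=0$, and only cells alive at the marked time contribute. This gives item 1.

For item 2, split $x$ so that the cells of positive excess are in the prefix and those of negative excess are in the suffix. A part $U$ that respects this split has excess $n$. Summing over each maximal interval of $U$, the terms telescope, and so the excess is at most $\partial(U)$.

For item 3, mark a time that has a split of cost $k$. Form a multigraph whose vertices are the atoms. For each $t\in[1,\ell-1]$, it has an edge joining the atom of step $t$ to the atom of step $t+1$. The number of edges leaving a part $U$ is $\partial(U)$. By Menger's theorem, there are $k$ edge-disjoint paths from the prefix to the suffix.

Set $f_t=1$ if a path uses edge $t$ from step $t$ towards step $t+1$. Set $f_t=-1$ if a path uses it in the other direction, and $f_t=0$ otherwise. The excess of an atom is then the number of paths that start there minus the number that end there. So all checks of $\widehat M$ succeed, and the marked configuration has image $\oplus^k\ominus^k$.
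\qed\end{proof}

\noindent\textsc{Proof of Theorem~\ref{main}.}
A machine that follows a machine of width at most $k$ also has width at most $k$. So item 1 implies item 2 by Proposition~\ref{upper}. Item 2 implies item 3, since $\widehat M$ follows $M$.

If $M$ does not have bounded width, then by Lemma~\ref{flow}, $h(S(\widehat M)\cap R)\cap\oplus^*\ominus^*$ is an infinite subset of $\{\oplus^n\ominus^n\mid n\ge0\}$. No such set is regular, and hence $S(\widehat M)$ is not regular.
\qed

\subsection{Adding Reversal-Bounded Counters}

Now let $M$ also have a fixed number of reversal-bounded counters. Each transition can test them for zero and change each by at most one. As in \cite{IM18}, their values are appended to the store configuration in unary, with a separate letter for each counter. The counters are ignored when the width of an accepting computation is measured.

\begin{proposition}\label{counters}
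If $M$ has reversal-bounded counters and width at most $k$, then $S(M)\in\LFam(\NCM)$, effectively.
\end{proposition}
\begin{proof}
Each counter changes direction, and changes between zero and positive, only boundedly often. So an accepting computation with a marked time can be cut into boundedly many \emph{stages}, with the marked time at a stage boundary, as follows. Either a stage is a single step, or in it every counter is monotone and is zero throughout or positive throughout, endpoints included.

Construct a deque machine $M_0$ without counters that simulates $M$ step for step. It keeps in its state the current stage number, a flag for the marked time, and a guessed table. The table declares which counters are zero at each stage boundary. It also declares, for each stage, that the stage is a single step or that each counter moves in a specified direction. In the latter case, the zero declarations at the two ends of the stage must agree. The machine checks the counter changes against the table, and answers zero tests by the declaration at the start of the current stage.

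The counter values at the stage boundaries are linear functions of the numbers of times the transitions of $M_0$ are used. A computation of $M_0$ corresponds to one of $M$ exactly when each of these values is zero or positive as declared.

Build $G$ and $A$ for $M_0$ and $k$. An $\NCM$ reads the state of $M$, guesses a corresponding marked state of $M_0$, and simulates $A$ on this state and the deque contents. It has one counter for each transition of $M_0$. Whenever $A$ uses a label $\tau$, it adds to these counters the letter-count vector of some word derived from $\tau$. By Parikh's theorem, this can be done with finitely many loops that only increment. Finally, it checks the declarations in the table, and compares the counter values at the marked time with the rest of its input.

By the first half of Lemma~\ref{nfa}, every accepted word is in $S(M)$. By the second half, applied to the simulations of the accepting computations of $M$, every word of $S(M)$ is accepted.
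\qed\end{proof}

\section{Store Languages of Turing Machines}

For one Turing tape, bounded width can be replaced by a simple geometric condition, and the converse becomes much stronger.

The Turing store is that of \cite{IM18}. The tape is initially blank, and the input is separate and one-way. At time $t$, let $p_t$ be the address of the head, and let $I_t$ be the least interval containing $p_t$ and all non-blank cells. The store configuration records the state, the contents of $I_t$, and the head position. Thus a cell is created when the head steps out of $I_t$, and an end cell is deleted when the head leaves it blank and moves towards the other end. The \emph{trajectory} of a computation is the sequence of pairs $(p_t,I_t)$.

\begin{definition}
For $k\ge2$, a \emph{$k$-grid} in a trajectory consists of an interval $J=[u,v]$ of $k$ addresses and times $t_0<\cdots<t_k$ such that $J\subseteq I_t$ for all $t\in[t_0,t_k]$, and $p_{t_0},\ldots,p_{t_k}$ alternate between $u$ and $v$. An $\NTM$ is \emph{grid-free} if, for some $k$, none of its accepting computations contains a $k$-grid.
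\end{definition}

Every $(k+1)$-grid contains a $k$-grid. A $k$-crossing machine has no $(k+1)$-grid, so the machines of \cite{IM18,FIJM} are grid-free. The converse fails. A tape used as a pushdown has no $2$-grid, although its boundaries can be crossed arbitrarily often. More generally, it is enough to bound the number of times the head passes over a cell between its creation and its deletion.

\begin{theorem}\label{tm}
Let $M$ be an $\NTM$.
\begin{enumerate}
\item If $M$ is grid-free, then $S(M)$ is regular. If a grid-free machine also has reversal-bounded counters, then its store language is in $\LFam(\NCM)$. Both constructions are effective, given $k$.
\item If $M$ is not grid-free, then for every recursively enumerable language $L$ there are an $\NTM$ $M'$, a regular language $R$, and a homomorphism $h$ such that $h(S(M')\cap R)=L$, and every accepting trajectory of $M'$ is an accepting trajectory of $M$.
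\end{enumerate}
\end{theorem}
\begin{proof}
For item 1, simulate $M$ with two deques. They hold the cells to the left and to the right of the head, and the scanned symbol is kept in the state. Each move takes two steps. The first pushes the cell being left, and the second pops the cell being entered. A stay step replaces the push or the pop if the head does not move, or if the cell is deleted or newly created.

After $M$ accepts, the simulation uses new states to walk to the right end and then delete the cells from right to left. This adds at most three alternating visits to the ends of any interval. So, after increasing $k$ by $3$, the extended trajectories contain no $k$-grid. A gsm recovers $S(M)$ from the store language of the deque machine. By Propositions~\ref{upper} and~\ref{counters}, it remains to bound the width.

Assign the deque steps $2t$ and $2t+1$ to time $t$ of the trajectory. A deque cell then has an address $x$, and its two steps are assigned to times $t'<t''$ with $p_{t'}=p_{t''}=x$. Moreover, $x$ remains on the tape throughout $[t',t'']$, which is called the \emph{span} of the cell.

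Consider a split at deque time $2t$ or $2t+1$ with both sides non-empty. The living cells have increasing addresses in $I_t$, and their spans contain $t$. If $|I_t|<k$, the cost is at most $4k$. Otherwise, let $x_0$ be the address of the last cell of the prefix. Choose an interval $J=[u,v]\subseteq I_t$ of $k$ addresses that contains $x_0$ and $x_0+1$. Let $[s,e]$ be the maximal interval of times around $t$ during which $J$ is on the tape.

The tape has one cell at the first and last times. Hence a cell of $J$ is created on reaching time $s$, and one is deleted on leaving time $e$. Consequently $p_s=u=\min I_s$ or $p_s=v=\max I_s$, and likewise at time $e$. Colour the times, and the steps assigned to them, as follows:
\begin{itemize}
\item A time in $[s,e]$ is red if the end of $J$ most recently visited is $u$, and blue if it is $v$.
\item All times before $s$ are red if $p_s=v$, and blue if $p_s=u$.
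\item All times after $e$ are red if $p_e=v$, and blue if $p_e=u$.
\end{itemize}
There are fewer than $k$ colour changes within $[s,e]$, since there is no $k$-grid. So there are at most $k+1$ changes in all.

A cell whose span avoids $[s,e]$ has only one colour. Consider a cell with address $x<u$ whose span meets $[s,e]$. An end of its span that lies in $[s,e]$ is red. If its span starts before $s$, then $x\in I_s$, so $p_s=v$ and the start is red. The same argument applies if its span ends after $e$. Thus the cell is red. Symmetrically, a cell with address $x>v$ whose span meets $[s,e]$ is blue.

So only cells with addresses in $J$ can have two colours, or lie on the wrong side of the split. At most $k$ of these cells span any one colour change, and at most $k$ are alive at the split. Recolour these cells as needed, at a cost of at most $4$ each. The red steps now form a part that respects the split, with
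\[
\partial\le k+1+4\bigl(k(k+1)+k\bigr).
\]
This proves item 1.

For item 2, let $T$ be a deterministic one-tape machine accepting $L$ that moves at every step and never moves left of its first cell. The machine $M'$ simulates $M$ move for move, using additional tracks. It flags the two end cells of the tape, and writes a true blank exactly when $M$ deletes a cell. So the trajectories agree.

At a guessed time, $M'$ opens a \emph{window} consisting of the scanned cell. Whenever the head moves right from the last cell of the window, the cell entered is added to the window. As the window grows, $M'$ writes a guessed word $w$ followed by blanks on a working track. It also writes a copy of $w$ on a track that is not changed afterwards. At a guessed time it closes the window, and passes through a special state.

From then on, the state of $T$ is stored in the window cell that $T$ scans, initially the first. Whenever $M$ leaves this cell in the direction of the next move of $T$, the machine $M'$ carries out that move as well. It blocks if $T$ leaves the window, or if a window cell is deleted before $T$ accepts. It accepts if both $T$ and $M$ accept.

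Let $R$ select the special states, and let $h$ extract the copy of $w$. Then $h(S(M')\cap R)\subseteq L$.

Conversely, let $w\in L$. Choose $n>|w|$ such that $T$ accepts $w$ within $n$ moves, and take an accepting computation of $M$ that contains a $(2n+2)$-grid. Open and close the window along the first left-to-right sweep of the grid, so that the window is $J$. At least $2n$ sweeps remain. In any two consecutive sweeps, the head crosses every boundary inside $J$ in both directions. So $T$ makes at least one move in every two sweeps, until it accepts. Hence $w\in h(S(M')\cap R)$.
\qed\end{proof}

In particular, no restriction on trajectories gives a class of store languages that includes a non-regular language but is contained in, say, the context-free languages or $\LFam(\NCM)$.

\section{Applications to Right Quotient}

The connection between regular store languages and right quotients is due to \cite{IM18}. For the present models, it must also be checked that the quotient machine stays within the model.

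A deterministic machine has one initial state, and must read all of $w\lhd$ to accept $w$, where $\lhd$ is an end-marker. For each configuration and each next input symbol, at most one transition applies, counting $\epsilon$-transitions.

\begin{proposition}
The families accepted by the following deterministic machines are closed under right quotient with regular languages: deque machines of bounded width, plain deque machines of bounded width, and grid-free Turing machines.
\end{proposition}
\begin{proof}
Let $M$ be such a machine, and let $L$ be regular. Let $M_1$ simulate $M$ step for step, flag its state at one guessed time before $\lhd$ is read, and check that the remaining input is in $L\lhd$. By Proposition~\ref{upper} or Theorem~\ref{tm}, $S(M_1)$ is regular. Hence so is the set $C$ of store configurations of $M$ whose flagged versions are in $S(M_1)$.

Construct a deterministic machine $M_2$ that simulates $M$ until no $\epsilon$-transition applies and the next symbol is $\lhd$. It then reads $\lhd$, runs a $\DFA$ for $C$ over the current store configuration, and accepts if the $\DFA$ does.

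If this point is reached on input $w$, then the configuration is in $C$ exactly when $wx\in L(M)$ for some $x\in L$. If it is not reached, then $M$ blocks or loops first, and accepts no extension of $w$. Thus $L(M_2)=L(M)L^{-1}$. Note that every accepting computation of $M_2$ consists of the first $t$ steps of an accepting computation of $M$, for some $t$, followed by the test.

For a Turing machine, $M_2$ keeps the end cells flagged. To perform the test, it marks the head position, walks to the left end, and scans to the right end. If $M$ has no $k$-grid, then $M_2$ has no $(k+3)$-grid.

For a deque machine of width at most $k$, $M_2$ performs the test by popping the deques from the left, one after another. It is plain if $M$ is. Every split after time $t$ is induced by a split at time $t$, so consider a split at a time up to $t$. Colour the first $t$ steps using an optimal part for this split in the computation of $M$.

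These steps form at most $k+1$ one-coloured intervals, and each interval adds at most two blocks to each deque. So there are at most $2m(k+1)$ blocks at time $t$. Give each pop in the test the colour of its cell, and each stay step the colour of its predecessor. This adds at most $2m(k+1)$ colour changes, and so $M_2$ has bounded width.
\qed\end{proof}

\section{Width Lower Bounds for Non-Regular Store Languages}

Space thresholds for non-regular store languages were determined in \cite{IM18}. Here the threshold for width is determined. A deque machine without counters is \emph{$f(n)$ width-bounded} if every accepting computation on an input of length $n$ has width at most $f(n)$.

\begin{proposition}
If $M$ is $f(n)$ width-bounded and $f(n)=o(\log\log n)$, then $M$ has bounded width, and so $S(M)$ is regular.
\end{proposition}
\begin{proof}
Suppose the width is unbounded, and let $k\ge1$ be the width of some accepting computation. Build $G$ and $A$ for $\widehat M$ and $k$. Since $M$ is fixed, there are $2^{O(k)}$ nonterminals and states.

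By Lemmas~\ref{flow} and~\ref{nfa}, $A$ accepts some $x\in R$ with $h(x)=\oplus^k\ominus^k$. The condition on $x$ can be checked with $O(k)$ states, so a shortest such $x$ has length $2^{O(k)}$. Each productive nonterminal has a derivation tree that repeats no nonterminal along a path, and so derives a word of length $2^{2^{O(k)}}$.

By Lemma~\ref{nfa}, $x$ occurs in an accepting computation of $\widehat M$ with $2^{2^{O(k)}}$ steps. Its width is at least $k$ by Lemma~\ref{flow}. The underlying computation of $M$ has the same shape. Hence, for a constant $c$ and arbitrarily large $k$, there is $n_k\le2^{2^{ck}}$ with $f(n_k)\ge k$. Then $n_k$ is unbounded and $f(n_k)\ge(\log\log n_k)/c$, a contradiction.
\qed\end{proof}

The bound is tight. The example is an auxiliary pushdown automaton, a model for which the same threshold is known for accepting non-context-free languages \cite{Brandenburg}.

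\begin{proposition}
There is a plain $O(\log\log n)$ width-bounded deque machine whose store language is not regular.
\end{proposition}
\begin{proof}
The machine guesses $r\ge1$. It uses deque $1$ as a pushdown, and keeps the height of this pushdown as an $r$-bit number on deque $2$. One digit is marked, and each update rotates deque $2$ once. The machine traverses the complete binary tree of height $2^r-1$ depth first, with the current path on the pushdown, and reads one input letter at each leaf. So the input has length $n=2^{2^r-1}$.

If the suffix of a split lies within deque $2$, then the cost is at most $4r$. Otherwise, colour blue the steps from the push to the pop of the first cell of the suffix. Also colour blue the at most $2r$ cells of deque $2$ that straddle an end of this interval. The remaining steps form a part that respects the split, with $\partial\le8r+2$. So the width is $O(\log\log n)$.

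In a state used only at the leaves, deque $1$ has length $2^r-1$ and deque $2$ has length $r$. These configurations do not form a regular set.
\qed\end{proof}

\section{Conclusions and Future Directions}

Among models obtained by restricting the order of operations on deques, those with only regular store languages are exactly those of bounded width. Small cuts yield a finite automaton for the store language, while large flows yield a machine of the same kind whose store language is not regular. For one Turing tape, the dividing line is the presence of arbitrarily large grids, and there is nothing between the regular and the recursively enumerable cases. Consequences were obtained for counters, right quotients, and slowly growing width.

The characterization concerns a machine together with all those that follow it. A single machine of unbounded width can still have a regular store language, for example if all its deques can hold arbitrary contents in every state. Stores that copy their contents, such as higher-order pushdowns, are not covered. It also remains open whether every deque machine of unbounded width is followed by one whose store language lies outside $\LFam(\NCM)$. For one Turing tape, the corresponding statement follows from Theorem~\ref{tm}.

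\end{document}
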